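\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\cA}{\mathcal{A}}

\title{\bf A Short Proof of the Empirical Bentkus Confidence Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuchibhotla and Zheng constructed a near-optimal confidence sequence for the
mean of bounded random variables with unknown variance. Their proof rests on a
two-point comparison theorem of Bentkus, a Gaussian comparison theorem of
Pinelis, and monotonicity properties of an implicitly defined quantile. We give
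a self-contained proof in which both comparisons come from a single application
of the Cauchy--Schwarz inequality and no monotonicity is needed. We also correct
a denominator in the published variance bound. The printed version fails with
probability one on Bernoulli data, and the corrected constant cannot be reduced.
\end{abstract}

\section{Introduction}
An analyst who looks at the data while collecting it, and stops once the answer
is clear, needs intervals that remain correct at a data-dependent sample size.
This is the situation in A/B testing, adaptive Monte Carlo estimation and best
arm identification.

\begin{definition}
Let $Y_1,Y_2,\ldots$ be independent with common mean $\mu$. Intervals
$\mathrm{CI}_n$, each computed from $Y_1,\ldots,Y_n$, form a $1-\delta$
\emph{confidence sequence} if
$\P(\mu\in\mathrm{CI}_n\mbox{ for all }n\ge1)\ge1-\delta$.
\end{definition}

\citet{KZ}, henceforth KZ, build such a sequence for bounded variables from the
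moments $\E(S-x)_+^2$, which give sharper tail bounds than exponential moments.
Their main result is their Theorem~4, the validity of this sequence when the
variance and the centered range are both estimated from the data. Their
Theorems~1--3 lead up to it. We prove all four, under the same numbers. The only
outside result beyond elementary probability that we use for the main theorem is
Doob's maximal inequality.

Our contributions are the following.
\begin{itemize}
\item We give a criterion, with a five-line proof, for one random variable to
dominate another in all the moments $\E(\,\cdot-x)_+^2$ (Lemma~\ref{lem:tilt}).
It asks for one change of measure. An indicator gives Bentkus' comparison, which
controls the mean. An exponential gives Pinelis' comparison, which controls the
variance. Each takes one line.

\item We stitch the true quantiles of the partial sums. Every valid bound lies
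above them, so estimated parameters can be inserted without any study of how the
bound depends on its parameters.

\item We show that a denominator $n$ printed in KZ's variance bound must be
$\lfloor n/2\rfloor$, the value that their own Lemma~F.1 yields
(Proposition~\ref{prop:constant}). Apart from this correction, and the range of
levels explained after Theorem~\ref{thm:one}, we keep their hypotheses and
constants.
\end{itemize}

Section~\ref{sec:related} compares the argument with earlier ones.
Section~\ref{sec:main} proves the comparison lemma and states the theorems, and
Section~\ref{sec:conclusion} concludes. Appendices~\ref{app:one}--\ref{app:four}
derive the theorems. Appendix~\ref{app:aux} contains two complements on which
the theorems do not depend.

\section{Related Work}\label{sec:related}
The two-point comparison is due to \citet{B02,B04}. The shortest proof known to
us is that of \citet[Lemma~3.2]{P06}, who writes down a quadratic majorant and
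checks it in three cases. That proof is already brief, but it relies on the
majorant touching at both atoms, and it gives nothing for a Gaussian law. The
Gaussian comparison for left tails of sums of nonnegative variables is a
separate result, \citet[Theorem~2.4 and Corollary~2.7]{P16}. KZ quote both.
Later work on such bounds, for example \citet{K24} and \citet{MCR}, continues
to build on the lemmas of Bentkus and Pinelis. We know of no other proof of KZ's
theorem. The table lists what changes.

\begin{center}\small
\begin{tabular}{lll}
\toprule
Step & Existing proof & This paper\\
\midrule
Two-point comparison & quoted from Bentkus & Lemma~\ref{lem:tilt} with an indicator\\
Gaussian comparison & quoted from Pinelis & Lemma~\ref{lem:tilt} with an exponential\\
Monotonicity in the variance & differentiation (KZ, Lemmas H.1, H.2) & not needed\\
Monotonicity in the upper bound & used without proof & not needed\\
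\bottomrule
\end{tabular}
\end{center}

Lemma~\ref{lem:tilt} also uses a quadratic majorant, a device that goes back at
least to \citet{Ben}, and for a two-point law it recovers Bentkus' majorant. The
difference is that we read its coefficients off the mean and standard deviation
of the dominating side, whatever that law is. The Cauchy--Schwarz step is the
one in the Hammersley--Chapman--Robbins bound \citep{CR}. Links between
positive-part moments, densities of bounded norm and stochastic dominance are
known in the theory of risk measures \citep{DPR,Pic}. We have not seen the
criterion itself, or this derivation of the Gaussian comparison, elsewhere.

The other steps are borrowed, and we reprove them for completeness. Swapping
summands one at a time is Lindeberg's method; its combination with Doob's
inequality appears in \citet[Remark~2.5]{P06}. Lemma~\ref{lem:tail} is a case of
\citet[Theorem~3.11]{P98}, which extends an argument of Kemperman. The second
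part of Theorem~\ref{thm:one} uses Cram\'er's tilting argument; compare
\citet[Lemma~4.7]{B04}. For stitching see \citet{MSA} and \citet{HRMS}. The
paired variance estimator and the recursion for the range are KZ's. General ways
to insert a confidence set for a nuisance parameter into a valid bound are given
by \citet{BB} and \citet[Lemma~7]{AM}.

\section{Bentkus' Confidence Sequences}\label{sec:main}
We begin with centered variables and a fixed sample size. We then let the sample
size vary, and finally estimate the unknown parameters.

\paragraph{Assumptions.} Let $B>0$, and let $X_1,X_2,\ldots$ be independent with
\begin{equation}\label{eq:assume}
\E X_i=0,\qquad \Var(X_i)\le A_i^2,\qquad X_i\le B\ \mbox{ a.s.}
\end{equation}
Write $S_n=X_1+\cdots+X_n$ and $\cA=(A_1,A_2,\ldots)$. Throughout, $Z$ is
standard normal with density $\varphi$ and distribution function $\Phi$, and
$\bar\Phi=1-\Phi$.

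\subsection{Bentkus' Inequality for a Fixed Sample Size}
Write $X\preceq\xi$ if $\E(X-x)_+^2\le\E(\xi-x)_+^2$ for every $x\in\R$. The
next lemma says that this holds whenever a density of small variance moves the
mean of $\xi$ up to the upper bound of $X$.

\begin{lem}\label{lem:tilt}
Let $b,\sigma>0$. Let $X$ and $\xi$ be centered and square integrable, with
$X\le b$ and $\E X^2\le\sigma^2$. If some random variable $T\ge0$ satisfies
\[
\E T=1,\qquad \E[T\xi]\ge b,\qquad \Var(T)\le b^2/\sigma^2,
\]
then $X\preceq\xi$.
\end{lem}
\begin{proof}
Fix $x$, and let $V=(\xi-x)_+$ have mean $m$ and standard deviation $d$. From
$V\ge\xi-x$ and the Cauchy--Schwarz inequality,
\[
-x\le m\qquad\mbox{and}\qquad b-x\le\E[TV]=m+\mathrm{Cov}(T,V)\le m+bd/\sigma .
\]
Hence $b-x\le m+\beta b$ for $\beta=\min\{1,d/\sigma\}$. Since $\beta\le1$ and
$X\le b$, also $X-x\le m+\beta X$. Therefore
\[
\E(X-x)_+^2\le\E(m+\beta X)^2\le m^2+\beta^2\sigma^2\le m^2+d^2=\E V^2.\qedhere
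\]
\end{proof}

We use the lemma twice.

\paragraph{Two-point comparison.} Let $G$ equal $b$ with probability
$p=\sigma^2/(\sigma^2+b^2)$, and $-\sigma^2/b$ otherwise. The density
$T=\mathbf 1\{G=b\}/p$ has $\E[TG]=b$ and $\Var(T)=1/p-1=b^2/\sigma^2$. Thus
\begin{equation}\label{eq:twopoint}
X\preceq G.
\end{equation}

\paragraph{Gaussian comparison.} Let $s=\sqrt{\sigma^2+b^2}$ and $\theta=b/s$.
The density $T=e^{\theta Z-\theta^2/2}$ has $\E[T\,sZ]=b$ and
$\Var(T)=e^{\theta^2}-1\le(1-\theta^2)^{-1}-1=b^2/\sigma^2$. Thus
\begin{equation}\label{eq:gauss}
X\preceq sZ.
\end{equation}

To pass from one variable to a sum, define
\[
P_2(u;\xi):=\inf_{x<u}\frac{\E(\xi-x)_+^2}{(u-x)^2}.
\]
This quantity is unchanged when the same increasing affine map is applied to $u$
and $\xi$. Suppose $X_i\preceq\xi_i$ for each $i$, with the $\xi_i$ independent
of each other and of the $X_i$. Adding an independent variable to both sides
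preserves $\preceq$, as one sees by conditioning on it. Replacing the summands
one at a time therefore gives $S_n\preceq\xi_1+\cdots+\xi_n$. Doob's inequality
for the nonnegative submartingale $(S_t-x)_+^2$ now yields
\begin{equation}\label{eq:max}
\P\Big(\max_{1\le t\le n}S_t\ge u\Big)\le P_2(u;S_n)\le P_2(u;\xi_1+\cdots+\xi_n).
\end{equation}

Let $G_1,G_2,\ldots$ be independent two-point variables as above, with
$(\sigma,b)=(A_i,B)$, and put $M_n=G_1+\cdots+G_n$. Following KZ, let
$q(\delta;n,\cA,B)$ be the solution $u\in[0,nB]$ of
\[
P_2(u;M_n)=\delta,
\]
and let it be $nB+1$ if there is none.\footnote{For positive $A_i$, KZ note that
there is a solution exactly when $\delta\ge\P(M_n=nB)$, and that it is unique.
Our proofs use neither fact. We set $q=0$ if its last argument is not positive.
Below, that can happen only for constant data or after coverage has failed.}
We write $A$ for $\cA$ when all $A_i$ equal $A$.

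\begin{thm}\label{thm:one}
Under \eqref{eq:assume}, for all $n\ge1$ and $\delta\in[0,1]$,
\begin{equation}\label{eq:one}
\P\Big(\max_{1\le t\le n}S_t\ge q(\delta;n,\cA,B)\Big)\le\delta.
\end{equation}
Further, let all $A_i$ equal $A>0$. Suppose a function
$\tilde q=\tilde q(\cdot\,;A,B)$ satisfies
$\P(\max_{t\le N}S_t\ge N\tilde q(\gamma^{1/N}))\le\gamma$ for all $N\ge1$, all
$\gamma\in[0,1]$ and all variables obeying \eqref{eq:assume}. Then
$q(\delta;n,A,B)\le n\tilde q(\delta^{1/n})$ whenever $\delta<1$ and
$q(\delta;n,A,B)\le nB$.
\end{thm}

\emph{Remark.} KZ do not state the last two conditions, but both are necessary.
At $\delta=1$ the hypothesis does not constrain $\tilde q(1)$. When $q$ takes
the conventional value $nB+1$, the valid choice $\tilde q\equiv B+\varepsilon$
with $0<\varepsilon<1/n$ violates the conclusion.

\subsection{Comparison to Classical Bounds}
The choice $x=u-2/\lambda$ in the definition of $P_2$ has two uses. First, since
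$(1+y/2)_+^2\le e^y$, it shows that $P_2$ is at most the Cram\'er--Chernoff
bound:
\begin{equation}\label{eq:chernoff}
P_2(u;\xi)\le\E e^{\lambda(\xi-u)}\qquad\mbox{for all }\lambda>0.
\end{equation}
Second, it compares $P_2$ with the tail of $\xi$ itself.

\begin{lem}\label{lem:tail}
If $\lambda>0$ and $\P(\xi\ge t)\le Ce^{-\lambda(t-u)}$ for all $t\in\R$, then
$P_2(u;\xi)\le e^2C/2$.
\end{lem}
\begin{proof}
For $x=u-2/\lambda$,
\[
\E(\xi-x)_+^2=\int_0^\infty2y\,\P(\xi\ge x+y)\,dy
\le\frac{2e^2C}{\lambda^2}=\frac{e^2C}{2}(u-x)^2.\qedhere
\]
\end{proof}

The ratio $\bar\Phi(t)/\varphi(t)=\int_0^\infty e^{-ty-y^2/2}\,dy$ decreases in
$t$. So $\log\bar\Phi$ is concave and lies below its tangent at any point $z$,
and Lemma~\ref{lem:tail} gives
\begin{equation}\label{eq:gausstail}
P_2(z;Z)\le\frac{e^2}{2}\,\bar\Phi(z).
\end{equation}
The same lemma gives the inequality behind the term ``near-optimal''. If all
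$A_i$ equal $A>0$ and $u$ is in the support of $M_n$, then
\begin{equation}\label{eq:near}
\P(M_n\ge u)\le P_2(u;M_n)\le\frac{e^2}{2}\,\P(M_n\ge u);
\end{equation}
see Appendix~\ref{app:aux}.

\subsection{The Adaptive Inequality with Known Variance}
Fix $\eta>1$ and a positive function $h$ with $\sum_{k\ge0}1/h(k)\le1$. For
$n\ge1$ let
\[
k_n=\min\{k\ge0:\lceil\eta^k\rceil\le n\le\lfloor\eta^{k+1}\rfloor\},
\qquad c_n=\lfloor\eta^{k_n+1}\rfloor,
\]
so that $n\le c_n\le\eta n$. The following result is proved in
Appendix~\ref{app:two}.

\begin{thm}\label{thm:two}
Under \eqref{eq:assume}, for every $\delta\in[0,1]$,
\begin{equation}\label{eq:two}
\P\Big(\exists\,n\ge1:\ S_n\ge q\big(\delta/h(k_n);c_n,\cA,B\big)\Big)\le\delta.
\end{equation}
Moreover, there is an event of probability at least $1-\delta$ on which
\begin{equation}\label{eq:all}
S_n\le q\big(\delta/h(k_n);c_n,\cA',B'\big)
\quad\mbox{for all }n\ge1,\ \cA'\ge\cA\mbox{ and }B'\ge B,
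\end{equation}
where sequences are compared coordinatewise.
\end{thm}

Inequality \eqref{eq:two} is KZ's statement. Because \eqref{eq:all} holds for
all larger parameters on one event, they may be chosen after seeing the data.
This also repairs a small gap, since the convention $nB+1$ makes $q$
non-monotone in $B$. For instance, $q(\frac15;1,1,\frac32)=\frac52$ while
$q(\frac15;1,1,2)=2$.

\subsection{The Adaptive Confidence Sequence with Estimated Variance}
Now suppose that $\underline B\le X_i\le B$ and $\Var(X_i)=A^2$, and put
$R=B-\underline B>0$. Let $\bar A_1(\delta)=R/2$, and for $n\ge2$ let
\begin{align}
\widehat A_n^2&=\frac1{\lfloor n/2\rfloor}\sum_{i=1}^{\lfloor n/2\rfloor}
\frac{(X_{2i}-X_{2i-1})^2}{2},\notag\\
g_{2,n}(\delta)&=\frac{R\sqrt{\lfloor c_n/2\rfloor}}{2\sqrt2\,\lfloor n/2\rfloor}\;
\Phi^{-1}\Big(1-\frac{2\delta}{e^2h(k_n)}\Big),\label{eq:g}\\
\bar A_n(\delta)&=g_{2,n}(\delta)+\sqrt{\widehat A_n^2+g_{2,n}(\delta)^2}.\notag
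\end{align}
Set $\bar A_n^*(\delta)=\min_{1\le j\le n}\bar A_j(\delta)$. The next two
theorems are proved in Appendices~\ref{app:three} and~\ref{app:four}.

\begin{thm}\label{thm:three}
Let $X_1,X_2,\ldots$ be independent and centered, with variance $A^2$ and values
in $[\underline B,B]$. Let $\delta_1,\delta_2\in[0,1]$. With probability at
least $1-\delta_1-\delta_2$, for all $n\ge1$,
\[
S_n\le q\Big(\frac{\delta_1}{h(k_n)};c_n,\bar A_n^*(\delta_2),B\Big)
\qquad\mbox{and}\qquad A\le\bar A_n^*(\delta_2).
\]
The same statement holds with $-S_n$ in place of $S_n$ and $-\underline B$ as
the last argument of $q$.
\end{thm}

For observations $Y_i\in[L,U]$ with unknown mean, compute $\bar A_n^*$ from the
differences $Y_{2i}-Y_{2i-1}$ with $R=U-L$, and let $\bar Y_n$ be the sample
mean. This is the main theorem.

\begin{thm}\label{thm:four}
Let $Y_1,Y_2,\ldots$ be independent, with mean $\mu$, variance $A^2$ and values
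in $[L,U]$. Let $\delta_1,\delta_2\in[0,1]$. Put $\mu_0^\low=L$, $\mu_0^\up=U$
and, for $n\ge1$,
\begin{align*}
\mu_n^\up&=\bar Y_n+\frac1n\,q\Big(\frac{\delta_1}{2h(k_n)};c_n,
\bar A_n^*(\delta_2),\mu_{n-1}^\up-L\Big),\\
\mu_n^\low&=\bar Y_n-\frac1n\,q\Big(\frac{\delta_1}{2h(k_n)};c_n,
\bar A_n^*(\delta_2),U-\mu_{n-1}^\low\Big).
\end{align*}
With probability at least $1-\delta_1-\delta_2$, for all $n\ge1$,
\[
\max_{0\le i\le n}\mu_i^\low\le\mu\le\min_{0\le i\le n}\mu_i^\up
\qquad\mbox{and}\qquad A\le\bar A_n^*(\delta_2).
\]
\end{thm}

KZ print $n$ where the denominator of \eqref{eq:g} has $\lfloor n/2\rfloor$. The
following proposition, proved in Appendix~\ref{app:aux}, shows that the change
is forced.

\begin{prop}\label{prop:constant}
Let $h(k)=\zeta(c)(k+1)^c$ with $c>1$, and let $\delta\in(0,1]$. Let the $Y_i$
be i.i.d.\ Bernoulli with variance $A^2>0$, and take $R=1$. In the definition of
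$\bar A_n(\delta)$, replace $g_{2,n}(\delta)$ by any
$g_n'\in[0,\kappa g_{2,n}(\delta)]$, where $\kappa>0$ and
$\kappa^2\eta c<1-2A^2$. Then almost surely $\bar A_n(\delta)<A$ for infinitely
many $n$.
\end{prop}

The printed formula is covered by $\kappa=1/2$. With KZ's tuning $\eta=c=1.1$ we
get $\kappa^2\eta c=0.3025<1/2\le1-2A^2$. So the printed conclusions of
Theorems~\ref{thm:three} and~\ref{thm:four} have probability zero for every
nondegenerate Bernoulli law. Taking $\eta$ and $c$ near $1$ and $A$ small shows
that both theorems become false if \eqref{eq:g} is multiplied by any constant
$\kappa\in(0,1)$.

\section{Conclusion}\label{sec:conclusion}
The empirical Bentkus confidence sequence follows from one comparison lemma,
Doob's inequality, one integral and a union bound. The lemma gives slightly more
than we used. The argument for \eqref{eq:gauss} needs only
$e^{b^2/s^2}-1\le b^2/\sigma^2$, so it works with
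$s^2=b^2/\log(1+b^2/\sigma^2)$. This is strictly smaller than the variance
$\sigma^2+b^2$ in \citet{P16}. It would be interesting to find a criterion of
the same kind for variables that satisfy only a tail bound.

\appendix

\section{Proof of Theorem~\ref{thm:one}}\label{app:one}
We have $X_i\preceq G_i$ by \eqref{eq:twopoint}; if $A_i=0$, both variables
vanish. If $q$ solves $P_2(q;M_n)=\delta$, then \eqref{eq:one} follows from
\eqref{eq:max}. If $q=nB+1$, the event in \eqref{eq:one} has probability zero.

The second part is not used elsewhere in the paper. Put $r=\delta^{1/n}$,
$v=\tilde q(r)$ and $u=q/n\le B$. Jensen's inequality gives
$P_2(0;M_n)\ge1>\delta$, so $u>0$. Suppose that $v<u$, and choose
$\max\{v,0\}<w<w'<u$. For $\lambda>0$ put $\psi=\E e^{\lambda G_1}$. Let $\mathbb Q$ make
the $G_i$ i.i.d., with density $e^{\lambda G_i}/\psi$ relative to their original
law. As $\lambda$ runs from $0$ to $\infty$, their mean under $\mathbb Q$ moves
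continuously from $0$ to $B$. Choose $\lambda$ so that it equals $w$. The
hypothesis on $\tilde q$, applied to the $G_i$ with $\gamma=r^N$, gives
\[
r^N\ge\P(Nv\le M_N\le Nw')\ge(\psi e^{-\lambda w'})^N\,\mathbb Q(Nv\le M_N\le Nw').
\]
The last probability tends to $1$ by the law of large numbers. Hence
$r\ge\psi e^{-\lambda w'}>\psi e^{-\lambda u}$. But \eqref{eq:chernoff} gives
$r^n=P_2(nu;M_n)\le(\psi e^{-\lambda u})^n$, a contradiction.\qed

\section{Proof of Theorem~\ref{thm:two}}\label{app:two}
Let $H_k=\max\{S_t:1\le t\le\lfloor\eta^{k+1}\rfloor\}$, so that
$S_n\le H_{k_n}$. Applying \eqref{eq:one} to $H_k$ at level $\delta/h(k)$ and
summing over $k$ gives \eqref{eq:two}.

For \eqref{eq:all}, consider the nonrandom quantiles
\[
\tau_k=\inf\{u:\P(H_k\ge u)\le\delta/h(k)\}.
\]
Letting $u\downarrow\tau_k$ gives $\P(H_k>\tau_k)\le\delta/h(k)$. So with
probability at least $1-\delta$ we have $S_n\le\tau_{k_n}$ for all $n$. For any
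$\cA'\ge\cA$ and $B'\ge B$, the $X_i$ also satisfy \eqref{eq:assume} with
$(\cA',B')$. Hence \eqref{eq:one} gives the deterministic inequality
$\tau_{k_n}\le q(\delta/h(k_n);c_n,\cA',B')$.\qed

\section{Proof of Theorem~\ref{thm:three}}\label{app:three}
If $A=0$, then $S_n=0\le q$ and there is nothing to prove. Otherwise
$\underline B<0<B$. Intersect the event in \eqref{eq:all} at level $\delta_1$
with the event in Lemma~\ref{lem:var} below at level $\delta_2$, and take
$A'=\bar A_n^*(\delta_2)$ and $B'=B$. For the lower bound, apply the same
argument to the variables $-X_i$.\qed

\begin{lem}\label{lem:var}
Under the assumptions of Theorem~\ref{thm:three}, for every $\delta\in[0,1]$,
\[
\P\big(A\le\bar A_n^*(\delta)\mbox{ for all }n\ge1\big)\ge1-\delta.
\]
\end{lem}
\begin{proof}
Since $X_1$ lies within $R/2$ of the midpoint of $[\underline B,B]$, we have
$A\le R/2=\bar A_1(\delta)$. It remains to treat $\bar A_n(\delta)$ for $n\ge2$,
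and we may assume $A>0$ and $\delta>0$.

The variables $W_i=(X_{2i}-X_{2i-1})^2/2$ are independent, have mean $A^2$, and
lie in $[0,R^2/2]$. So $\E W_i^2\le s^2$, where $s=AR/\sqrt2$. Thus
$D_i=A^2-W_i$ is centered, is at most $b=A^2$, and has variance at most
$\sigma^2=s^2-b^2>0$. By \eqref{eq:gauss}, $D_i\preceq sZ$. Now \eqref{eq:max}
and \eqref{eq:gausstail} give, for $N\ge1$ and $z\in\R$,
\[
\P\Big(\max_{1\le t\le N}\sum_{i=1}^tD_i\ge zs\sqrt N\Big)
\le P_2(z;Z)\le\frac{e^2}{2}\bar\Phi(z).
\]
Take $N=\lfloor\eta^{k+1}/2\rfloor$ and
$z=z_k:=\Phi^{-1}(1-2\delta/(e^2h(k)))$, which makes the right side
$\delta/h(k)$. Sum over the $k$ with $N\ge1$. With probability at least
$1-\delta$, for all $n\ge2$,
\[
A^2-\widehat A_n^2=\frac1{\lfloor n/2\rfloor}\sum_{i=1}^{\lfloor n/2\rfloor}D_i
\le\frac{z_{k_n}s\sqrt{\lfloor c_n/2\rfloor}}{\lfloor n/2\rfloor}
=2A\,g_{2,n}(\delta).
\]
Completing the square in $A$ gives $A\le\bar A_n(\delta)$.
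\end{proof}

\section{Proof of Theorem~\ref{thm:four}}\label{app:four}
If $A=0$, then $\bar Y_n=\mu$ and the claim follows from $q\ge0$. Otherwise
$L<\mu<U$. Apply \eqref{eq:all} at level $\delta_1/2$ twice: to $Y_i-\mu$ with
upper bound $U-\mu$, and to $\mu-Y_i$ with upper bound $\mu-L$. Apply
Lemma~\ref{lem:var} to $Y_i-\mu$ at level $\delta_2$. The three events hold
together with probability at least $1-\delta_1-\delta_2$.

On their intersection we show by induction that
$\mu_n^\low\le\mu\le\mu_n^\up$. This is clear for $n=0$. If it holds for $n-1$,
then
\[
\bar A_n^*(\delta_2)\ge A,\qquad U-\mu_{n-1}^\low\ge U-\mu,\qquad
\mu_{n-1}^\up-L\ge\mu-L.
\]
So these values may be used as $A'$ and $B'$ in the two instances of
\eqref{eq:all}, which then read $\mu_n^\low\le\mu$ and $\mu\le\mu_n^\up$.\qed

\section{Auxiliary Results}\label{app:aux}
\begin{proof}[Proof of \eqref{eq:near}]
The left inequality is Markov's. For the right one, affine invariance lets us
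replace $M_n$ by a binomial variable $K$, and $u$ by an integer
$k\in\{0,\ldots,n\}$. Put $f_j=\P(K=j)$ and $p_j=\P(K\ge j)$. On $0\le j\le n$
the ratio $f_{j+1}/f_j$ is non-increasing, and hence so is
$p_j/f_j=\sum_{i\ge0}f_{j+i}/f_j$. Therefore
$\rho_j:=p_{j+1}/p_j=1-f_j/p_j$ is non-increasing over all integers $j\le n$.
With $\rho=\rho_{\min\{k,n-1\}}\in(0,1)$, it follows that $p_j\le p_k\rho^{j-k}$
for every integer $j$. So $\P(K\ge t)=p_{\lceil t\rceil}\le p_k\rho^{t-k}$ for
every real $t$, and Lemma~\ref{lem:tail} applies with $C=p_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:constant}]
We keep the notation of Lemma~\ref{lem:var}. Here $W_i\in\{0,1/2\}$, so
$\Var(D_i)=A^2(1-2A^2)/2$. The law of the iterated logarithm for bounded i.i.d.\
variables states that, almost surely,
\[
\limsup_{m\to\infty}\frac{D_1+\cdots+D_m}{\sqrt{m\log\log m}}
=\sqrt{2\Var(D_1)}=A\sqrt{1-2A^2}.
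\]
Let $n=2m$. From $\bar\Phi(z)\le e^{-z^2/2}$ for $z\ge0$ and
$k_n\le\log_\eta n$, we get $z_{k_n}^2\le(2c+o(1))\log\log m$. Since
$\lfloor c_n/2\rfloor\le\eta m$,
\[
2mAg_n'\le\kappa Az_{k_n}\sqrt{\eta m/2}
\le\big(\kappa\sqrt{\eta c}+o(1)\big)A\sqrt{m\log\log m}.
\]
Because $\kappa^2\eta c<1-2A^2$, almost surely
$A^2-\widehat A_n^2>2Ag_n'$ for infinitely many even $n$. As $A>0$, this means
$A>g_n'+(\widehat A_n^2+g_n'^2)^{1/2}$.
\end{proof}

\end{document}
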